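\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}

\title{Skein modules grow with the hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

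\begin{document}
\maketitle

\begin{abstract}
We show that, for all $N$ larger than a universal constant, only finitely many closed hyperbolic $3$-manifolds have a generic $\SL_N$-skein module of any given dimension. More precisely, for every $\eta>0$ and all large $N$, the dimension is at least $\exp(\vol(M)^{1-\eta})$ when the systole is bounded below and the volume is large; and for every $N\geq 2$ it is bounded below by a negative power of the systole. The proof constructs many rigid irreducible representations of $\pi_1(M)$ in a dimension that does not depend on $M$.
\end{abstract}
\tableofcontents

\section{Introduction}

Witten's finiteness conjecture, which says that the generic skein module of a closed $3$-manifold is finite dimensional, is now a theorem \cite{GJS23,BD25,JR25}. For the Kauffman bracket, Belletti \cite{Bel26} has bounded the dimension from above in terms of a Heegaard diagram, so that a simple manifold has a small skein module. It is natural to ask for a converse: must a manifold with a small skein module be simple?

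Much less is known in this direction. Detcherry, Kalfagianni and Sikora \cite{DKS25} showed that the Kauffman bracket skein module of a rational homology sphere is non-zero. Detcherry \cite{Det26} proved that its dimension is at least the number of isolated non-central characters, and Gunningham and Safronov \cite{GS26} computed the completed skein module, for any reductive group, in terms of the character stack. These results turn the problem into that of finding representations of $\pi_1(M)$. For a general hyperbolic manifold, the available ones come from the Galois conjugates of the holonomy, and the resulting bound \cite[Corollary 1.9]{Det26} is the degree of the invariant trace field, up to a factor depending on $H^1(M;\Z/2)$. This degree does not change in finite covers. As far as we know, there was no group for which the skein dimension was known to tend to infinity along every sequence of distinct hyperbolic manifolds.

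Write $S_N(M)$ for the generic $\SL_N$-skein module. Our main result is the following converse to Witten's conjecture.

\begin{theorem}\label{thm:main}
There is an integer $N_0$ such that, for every $N\geq N_0$ and every $n$, only finitely many closed oriented hyperbolic $3$-manifolds $M$ satisfy $\dim S_N(M)\leq n$.
\end{theorem}

It follows from two quantitative statements. Let $n_N(M)$ be the number of conjugacy classes of irreducible representations $\rho\colon\pi_1(M)\to\SL_N(\C)$ with $H^1(M;\Ad\rho)=0$, and let $\sys(M)$ be the length of the shortest closed geodesic.

\begin{theorem}\label{thm:volume}
For every $\eta\in(0,1)$ there is an integer $N_0(\eta)$ with the following property. For every $\varepsilon>0$ there is $V_0$ such that, if $M$ is a closed oriented hyperbolic $3$-manifold with $\sys(M)\geq\varepsilon$ and $\vol(M)\geq V_0$, then for all $N\geq N_0(\eta)$
$$\dim S_N(M)\geq n_N(M)\geq\exp\big(\vol(M)^{1-\eta}\big).$$
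\end{theorem}

\begin{theorem}\label{thm:systole}
For every $N\geq2$ there is $c_N>0$ such that every closed oriented hyperbolic $3$-manifold satisfies
$$\dim S_N(M)\geq n_N(M)\geq c_N\sys(M)^{-1/12}.$$
\end{theorem}

\begin{remark}
The integer $N_0(\eta)$ does not depend on $\varepsilon$; this is what allows us to deduce Theorem \ref{thm:main}. The bound on $n_N(M)$ is close to optimal. Indeed, if $\sys(M)\geq\varepsilon$, then $\pi_1(M)$ has a presentation with $O_\varepsilon(\vol(M))$ generators and relations of length at most $3$, and B\'ezout's theorem gives $n_N(M)\leq C(N,\varepsilon)^{\vol(M)}$.
\end{remark}

\begin{remark}
We do not compute $N_0$, and we do not prove Theorem \ref{thm:main} for the Kauffman bracket, which is the case $N=2$. In that case Theorem \ref{thm:systole} only gives finiteness among manifolds of bounded volume.
\end{remark}

The representations are obtained from the $(N-1)$-th symmetric power of the holonomy by inserting a defect along some closed geodesics. For $N=2$, a defect amounts to raising the cone angle from $2\pi$ to a larger multiple of $2\pi$, as in the work of Thurston \cite{Thu} and Hodgson--Kerckhoff \cite{HK08}; this is a small perturbation only if the geodesic has a very large tube. For large $N$ one can instead change only the two extreme eigenvalues of the connection around the meridian. We show that this has size $O(N^{-1/4})$ outside any fixed tube, and that all other estimates are uniform in $N$ and in $M$. Each of $\vol(M)^{1-\eta}$ suitably chosen geodesics can then carry a defect or not, independently of the others.

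\begin{remark}
Several ingredients come from elsewhere. The local models on a solid torus are the conical defects of higher spin gravity \cite{CGGR12}, written in the gauge of Kostant \cite{Kos63} and Drinfeld--Sokolov \cite{DS85}. The spectral gap is the one of Matsushima--Murakami \cite{MM63}. Viewing flat bundles on the complex manifold $\Gamma\backslash\SL_2(\C)$ is familiar from \cite{Ghy95}, and exponentially weighted norms are used for a similar purpose, for Einstein metrics, in \cite{HJ22}.
\end{remark}

\section{Definitions and notation}

In what follows $M=\Gamma\backslash\HH^3$ is closed and oriented, and we lift $\Gamma$ to $\SL_2(\C)$. The module $S_N(M)$ is that of \cite{GJS23}, with coefficients in $\C((\hbar))$; for $N=2$ it is an extension of scalars of $S(M,\Q(A))$. We call \emph{rigid} the representations counted by $n_N(M)$. The next lemma is the only input from skein theory.

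\begin{lemma}\label{lem:skein}
$\dim S_N(M)\geq n_N(M)$.
\end{lemma}
\begin{proof}
By \cite[Proposition 4.10]{GJS23}, $S_N(M)$ surjects onto the completed generic skein module. By \cite[Theorem A]{GS26}, the latter is isomorphic to $H^0((\hbar))$, where $H^0$ is the degree $0$ renormalized cohomology of the character stack with coefficients in its Donaldson--Thomas sheaf. The orbit of a rigid representation is closed, because the representation is irreducible, and it is open and reduced, because $H^1$ vanishes. It therefore gives a connected component of the stack isomorphic to $B\mu_N$, where $\mu_N$ is the center of $\SL_N$. On this component the sheaf has rank one and sits in degree $0$. The center acts trivially on it, since the orientation is defined by the adjoint Reidemeister torsion. So each rigid representation contributes $1$ to $\dim H^0$ (compare \cite[Theorem 5.4]{GS26}).
\end{proof}

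Let $X_1,X_2,X_3$ be the Pauli matrices divided by $2$. They form an orthonormal basis of the tangent space of $\HH^3=\SL_2(\C)/\SU(2)$ at the base point. Let $\pi\colon\SL_2(\C)\to\SL_N(\C)$ be the irreducible representation, with $\pi(\SU(2))$ unitary. The matrices $J_k=d\pi(X_k)$ are Hermitian, have eigenvalues $j,j-1,\dots,-j$ with $j=(N-1)/2$, and satisfy $[J_1,J_2]=iJ_3$ and its cyclic permutations. We put
$$H=J_3,\qquad J_\pm=J_3\mp iJ_2,$$
so that $H=\frac12(J_++J_-)$, $[J_1,J_\pm]=\pm J_\pm$ and $[J_+,J_-]=2J_1$.

We give $\g=\mathfrak{sl}_N(\C)$ the Hilbert--Schmidt norm, which is submultiplicative. There is an orthogonal decomposition $\g=\bigoplus_{s=1}^{N-1}\g_s$ into irreducible representations of $\SL_2(\C)$, with $\dim\g_s=2s+1$, and $\sum_k(\ad J_k)^2=s(s+1)$ on $\g_s$. We write $Y_s$ for the component of $Y$ in $\g_s$. Let $\s$ be the span of $J_+,J_+^2,\dots,J_+^{N-1}$. For $p\in\s$ let $\z_p$ be the centralizer of $H+p$ in $\g$, and let $\z=\z_0$.

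Let $E$ be the flat bundle with holonomy $\pi|_\Gamma$. Its sections are the $\SU(2)$-equivariant functions $\Gamma\backslash\SL_2(\C)\to\C^N$, so it is a Hermitian bundle. The flat connection is $\nabla+\Phi$, where $\nabla$ is unitary and acts by $X_k$ in the direction $X_k$, and $\Phi(X_k)=J_k$. Unless we say otherwise, forms take values in the traceless endomorphisms of $E$, and $d$ is the twisted differential. Forms are continuous, and whenever we write $du$ we require this distribution to be continuous.

We use two parameters, $b\in(0,\frac1{10}]$ and $\delta\in[0,1)$. \emph{The letters $C$ and $c$ denote positive constants that depend only on $b$ and $\delta$; in particular they depend neither on $M$ nor on $N$.}

\begin{definition}
Let $v(x)$ be the volume of the ball $B(x,b)\subset M$. For a form $u$, extended by zero if it is only defined on part of $M$, let $u^\sharp(y)=\sup_{B(y,b)}|u|$ and
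$$\|u\|_x^2=\int_M e^{-2\delta\dist(x,y)}u^\sharp(y)^2\,dy,\qquad \|u\|=\sup_{x\in M}v(x)^{-1/2}\|u\|_x.$$
\end{definition}

Clearly
\begin{equation}\label{eq:product}
\sup|u|\leq C\|u\|,\qquad\|u\wedge u'\|\leq C\sup|u|\cdot\|u'\|.
\end{equation}
By the Bishop--Gromov inequality, $v$ changes by a bounded factor over a bounded distance. Consequently, using any larger bounded radius in the definition of $u^\sharp$ changes $\|u\|_x$ by a bounded factor.

Now let $\gamma$ be a primitive closed geodesic, of length $\ell$ and complex length $\mathcal L$. We parametrize a tube around it by $\exp(wX_3)\exp(rX_1)$, where $w=z+i\theta$ is taken modulo $2\pi i$ and $\mathcal L$. The metric is $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2$. On the tube we trivialize $E$ by multiplying a flat trivialization by $e^{wH}$; this frame is multiplied by $e^{2\pi ij}=\pm1$ after one turn around the meridian. An endomorphism of $E$ then becomes a function $Y(r,w)$, whose twisted differential is its usual differential plus $[H,Y]dw$, and whose pointwise norm is
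$$|Y|_r=|e^{-rJ_1}Ye^{rJ_1}|.$$
If $[J_1,Y]=mY$, then $|Y|_r=e^{-mr}|Y|$. In particular, $|p|_r$ is non-increasing in $r$ for $p\in\s$. For $r\geq b$, the coframe $dr,e^rdz,e^rdw$ is orthonormal up to bounded distortion.

\begin{definition}\label{dfn:datum}
A \emph{defect datum} consists of:
\begin{itemize}
\item radii $R\geq2b$ and $R'\geq R+2b$, where we require $R=2b$ unless $\delta=0$;
\item finitely many primitive closed geodesics $\gamma_i$, whose tubes of radius $R'+4b$ are embedded and disjoint;
\item elements $p_i\in\s$ such that $H+p_i$ has distinct eigenvalues, all in $j+\Z$.
\end{itemize}
We let $M^\circ$ be the complement of the tubes $\{r<R\}$. The \emph{collars} are the regions $\{R\leq r\leq R+b\}$ and the \emph{shells} are the regions $\{R\leq r\leq R+2b\}$. Fix a cutoff function $\chi_0(r)$, equal to $1$ for $r\leq R'$ and to $0$ for $r\geq R'+b$, with $|\chi_0'|\leq C$. On $M^\circ$ we define
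$$a_0=\sum_i\chi_0\,p_i\,dw,\qquad F_0=da_0+a_0\wedge a_0=\sum_i\chi_0'\,p_i\,dr\wedge dw.$$
\end{definition}

\section{Construction of the representations}

The goal of this section is Theorem \ref{thm:gluing}, which corrects $d+a_0$ to a flat connection when $F_0$ is small. It rests on a linear estimate that is uniform in $N$ (Lemma \ref{lem:linear}). Along the way we show that small defects exist when $N$ is large (Lemma \ref{lem:model}). We begin with some linear algebra.

\begin{lemma}\label{lem:algebra}
There are linear maps $I,\sigma,\zeta$ of $\g$, preserving each $\g_s$, such that $\sigma$ is a projection onto $\s$, $\zeta$ is a projection onto $\z$, and
$$\ad H\circ I=1-\sigma,\qquad I\circ\ad H=1-\zeta,\qquad I\circ\sigma=\sigma\circ\ad H=0.$$
For $r\geq b$ and $0\leq r'\leq r$ they satisfy
$$|IY|_r\leq Ce^{-r}|Y|_r,\qquad|\zeta Y|_r\leq C|Y|_r,\qquad|\sigma Y|_r\leq C|Y|_{r'}.$$
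Moreover $|B|_{r'}\leq|B|_r$ for $B\in\z$.
\end{lemma}
\begin{proof}
It suffices to work in $\g_s$. Take an orthonormal basis $y_{-s},\dots,y_s$ with
$$[J_1,y_m]=my_m,\qquad[J_+,y_m]=c_my_{m+1},\qquad[J_-,y_{m+1}]=c_my_m,$$
where $c_m^2=(s-m)(s+m+1)$. Define $Qy_m=y_{m+1}/c_m$ for $m<s$, and $Qy_s=0$. Put $U=\ad J_+\circ Q$ and $U'=Q\circ\ad J_+$. Let $\mathrm{pr}_\pm$ be the orthogonal projection onto $\C y_{\pm s}$, so that $\ad J_-\circ Q=1-\mathrm{pr}_+$ and $Q\circ\ad J_-=1-\mathrm{pr}_-$. Set
$$I=2Q\sum_{n\geq0}(-U)^n=2\sum_{n\geq0}(-U')^nQ,\qquad\sigma=\mathrm{pr}_+\sum_{n\geq0}(-U)^n,\qquad\zeta=\sum_{n\geq0}(-U')^n\mathrm{pr}_-.$$
The sums are finite, and the first two identities follow by telescoping. We have $\sigma y_s=y_s$ and $Iy_s=0$. The kernel of $\sigma$ is contained in the image of $\ad H$, and both have codimension one, so $\sigma\circ\ad H=0$. Hence $\ad H\circ\zeta=0$, and $\zeta$ is a projection onto $\z$.

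The maps $U^n$ and $U'^n$ send $y_m$ to a multiple of $y_{m+2n}$. The inequalities
$$\frac{c_{m+1}^2}{c_m^2}\leq\frac{s+m+2}{s+m+1},\qquad\frac{c_m^2}{c_{m+1}^2}\leq\frac{s-m}{s-m-1}$$
show that the square of this multiple is at most $\prod_{i=1}^n\frac{2i}{2i-1}\leq2n+1$. For $|\cdot|_r$, the two maps therefore have norm at most $\sqrt{2n+1}\,e^{-2nr}$, while $Q$ has norm at most $e^{-r}$. This gives the bounds on $I$ and $\zeta$. For $0\leq n\leq s$,
$$|\sigma y_{s-2n}|_r\leq\sqrt{2n+1}\,e^{-sr+(s-2n)r'}|y_{s-2n}|_{r'}\leq\sqrt{2n+1}\,e^{-nr}|y_{s-2n}|_{r'},$$
and $\sigma$ kills the other basis vectors; this gives the bound on $\sigma$. Finally, $|B|_r^2$ is a convex function of $r$. It is even if $B\in\z$, because conjugation by $e^{i\pi H}$ fixes $B$ and changes the sign of $J_1$.
\end{proof}

\begin{lemma}\label{lem:centralizer}
Let $p\in\s$ and $r_0\geq b$, and suppose that $e^{-r_0}|p|_{r_0}\leq\epsilon\leq c$. Then $\zeta\colon\z_p\to\z$ is an isomorphism, and its inverse $L_p$ satisfies $|L_pB-B|_r\leq C\epsilon|B|_r$ for all $r\geq r_0$.
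\end{lemma}
\begin{proof}
If $Y\in\z_p$, then $Y-\zeta Y=I[H,Y]=-I[p,Y]$, so $|Y-\zeta Y|_r\leq C\epsilon|Y|_r$. Thus $\zeta$ is injective on $\z_p$, and $\dim\z_p\geq N-1=\dim\z$.
\end{proof}

\begin{lemma}\label{lem:model}
If $N\geq C$, there is $p\in\s$ with $|p|_{2b}\leq CN^{-1/4}$ such that $H+p$ has eigenvalues
$$j+1,\ j-1,\ j-2,\ \dots,\ -j+1,\ -j-1.$$
\end{lemma}
\begin{proof}
By \cite{Kos63}, the characteristic polynomial identifies $H+\s=\frac12J_-+\s$ with the affine space of characteristic polynomials of elements of $\g$. So there is a smooth path $p=p(t)$ in $\s$, with $p(0)=0$, such that $H+p(t)$ has eigenvalues $j+t,j-1,\dots,-j+1,-j-t$. We estimate it at the moving radius $r=b(1+t)$, for as long as $|p|_r\leq c$.

The norm $|\cdot|_r$ is the Hilbert--Schmidt norm for the Hermitian form $|e^{-rJ_1}\xi|^2$ on $\C^N$. Using this form, let $T$ be the orthogonal projector onto the eigenline of $j+t$, minus the one onto the eigenline of $-j-t$. Then $|T|_r^2\leq2$. Differentiating $\tr(H+p)^{n+1}$ gives
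$$\tr\big(\dot p\,(H+p)^n\big)=(j+t)^n-(-j-t)^n=\tr\big(T(H+p)^n\big)$$
for all $n\geq0$. Since $H+p$ has simple spectrum, it follows that $\dot p=T+[H+p,Y]$ for some $Y\in\g$. By Lemma \ref{lem:centralizer} we may assume that $\zeta Y=0$. Applying $I$ gives $Y=-IT-I[p,Y]$, so $|Y|_r\leq C$. Applying $\sigma$ gives
\begin{equation}\label{eq:ode}
|\dot p-\sigma T|_r=|\sigma[p,Y]|_r\leq C|p|_r.
\end{equation}

Next we show that little of $T$ lies in the $\g_s$ with $s$ small. If $y_m$ is an orthonormal basis of $\g_s$, then $\sum y_m^*y_m$ commutes with $\pi(\SU(2))$, so it is the scalar $(2s+1)/N$. For a unit vector $\xi$ we get
$$|(\xi\xi^*)_s|^2=\sum_m|\langle y_m\xi,\xi\rangle|^2\leq\sum_m|y_m\xi|^2=\frac{2s+1}N.$$
Conjugation by $e^{-rJ_1}$ preserves $\g_s$, and hence $|T_s|_r^2\leq12s/N$. Splitting the sum at $s=\sqrt N$, we find $\sum_s|T_s|_r^2/s\leq14/\sqrt N$.

Finally let $y(t)=|p|_r^2=\sum_se^{-2sr}|p_s|^2$. By \eqref{eq:ode},
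$$\dot y\leq-2b\sum_ss|p_s|_r^2+C\sum_s|p_s|_r|T_s|_r+Cy\leq C\sum_s\frac{|T_s|_r^2}s+Cy\leq\frac C{\sqrt N}+Cy.$$
So $y\leq C/\sqrt N$ by Gr\"onwall's inequality. For $N\geq C$ the condition $|p|_r\leq c$ therefore persists up to $t=1$.
\end{proof}

We now turn to the analysis on $M$.

\begin{lemma}\label{lem:green}
There is an operator $G$ of degree $-1$ on forms on $M$ such that $dG+Gd=1$ and $\|GF\|\leq C\|F\|$.
\end{lemma}
\begin{proof}
Let $D=d+d^*$ and $\Theta=\ad\Phi\wedge$. The Matsushima--Murakami formula (\cite{MM63}; see \cite[Section 2]{MP12}) says that $D^2$ is the sum of the non-negative Hodge Laplacian of $\nabla$ and of $\Theta\Theta^*+\Theta^*\Theta$. On $\g_s$-valued $0$-forms the last operator is $s(s+1)$. On $1$-forms it is $s(s+1)+O$, where $(Ou)_k=\sum_l\big[[J_k,J_l],u_l\big]$. The eigenvalues of $O$ on the three summands of $\g_s\otimes\C^3$ are $-s$, $1$ and $s+1$. The remaining degrees follow by Hodge duality. Thus $D^2\geq1$, and we set $G=d^*D^{-2}$. Since $GF$ is a homogeneous component of $u=D^{-1}F$, it is enough to estimate $u$.

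Let $\varphi=-\delta\dist(x,\cdot)$. The commutator of $D$ with $\varphi$ is Clifford multiplication by $d\varphi$, which has norm at most $\delta$. Applying $D^2\geq1$ to $e^\varphi u$ gives
\begin{equation}\label{eq:agmon}
(1-\delta)\|e^\varphi u\|_{L^2}\leq\|e^\varphi F\|_{L^2}.
\end{equation}

We also need a local estimate that is uniform in $N$. View $u$ as an equivariant function on $\SL_2(\C)$ with values in $\Lambda^*\C^3\otimes\g$. Let $K_k$ be the left invariant vector field given by $-iX_k\in\mathfrak{su}(2)$. By equivariance, $[J_k,u]$ equals $-iK_ku$ plus a constant matrix acting on the factor $\Lambda^*\C^3$ only. Therefore $D$ acts as $\mathcal D\otimes1_\g$, where
$$\mathcal D=\sum_k\big(\mathrm{ext}_k\,(X_k-iK_k)-\mathrm{int}_k\,(X_k+iK_k)\big)+\text{a constant matrix},$$
and $\mathrm{ext}_k$, $\mathrm{int}_k$ denote exterior and interior multiplication. This is an elliptic operator on $\SL_2(\C)$, and it does not depend on $N$. Apply interior elliptic regularity to the pairing of $u$ with each unit vector of $\g$. We find that $u$ is continuous and that
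$$|u(y)|\leq C\sup_{\widetilde B}|F|+C\|u\|_{L^2(\widetilde B)},$$
where $\widetilde B\subset\HH^3$ is the ball of radius $b$ around a lift of $y$. A point of $M$ has at most $C/v(y)$ lifts in $\widetilde B$, so
$$u^\sharp(y)^2\leq C\sup_{B(y,2b)}|F|^2+\frac C{v(y)}\int_{B(y,2b)}|u|^2.$$
Integrating against $e^{2\varphi}$ and using \eqref{eq:agmon} gives $\|u\|_x\leq C\|F\|_x$ for every $x$.
\end{proof}

Fix a defect datum for the rest of the section. The next lemma will let us put a form in normal form on the collars.

\begin{lemma}\label{lem:homotopy}
There are linear operators $\kappa$ and $P$, of degrees $-1$ and $0$, taking forms on $M$ to forms on the shells, with the following properties.
\begin{enumerate}
\item $d\kappa+\kappa d=1-P$, and $P$ vanishes on $2$-forms.
\item $\|\kappa u\|+\|Pu\|\leq Ce^R\|u\|$.
\item Let $u$ be a $1$-form, and let $F$ be a $2$-form that vanishes for $r\leq R+b$. There is a $\z$-valued function $B(r,z)$ on the shells such that, on the collars, $B$ is independent of $r$ and $Pu+\kappa F=B\,dz$. It satisfies
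$$\|B\,dz\|+\|\partial_rB\,dr\wedge dz\|\leq Ce^R(\|u\|+\|F\|).$$
\end{enumerate}
\end{lemma}
\begin{proof}
We work in one tube. Let $\Av$ be the average over $\theta$. The function
$$\mathcal E(w)=\frac1{2\pi}\big(\coth(w/2)-\operatorname{sign}z\big)$$
is integrable on the cylinder $\C/2\pi i\Z$, decays like $e^{-|z|}$, and satisfies $\partial_{\bar w}(\mathcal E*u)=u-\Av u$. Let $\kappa_1u$ be the contraction of $\mathcal E*u$ with $\partial_{\bar w}$. Since $dw(\partial_{\bar w})=0$, Cartan's formula gives $d\kappa_1+\kappa_1d=1-\Av$.

Write $\Av u=\alpha+dw\wedge\beta$, where $\alpha$ and $\beta$ are forms in $r$ and $z$, and set
$$\kappa_2u=I\beta,\qquad\Pi u=\zeta\alpha+dw\wedge\sigma\beta.$$
Lemma \ref{lem:algebra} gives $d\kappa_2+\kappa_2d=\Av-\Pi$. In particular $\Pi$ commutes with $d$. On each of the two summands of $\Pi u$, the operator $d$ is the untwisted differential. We contract the first summand towards the outer boundary of the shell, and the second one towards the core:
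$$\kappa_3u=-\int_r^{R+2b}\iota_{\partial_r}\zeta\alpha\;dr',\qquad\kappa_4u=-dw\wedge\int_0^r\iota_{\partial_r}\sigma\beta\;dr'.$$
The form $\beta$ is the average of the contraction of $u$ with $-i\partial_\theta$, so it tends to $0$ at the core. Hence $\kappa=\kappa_1+\kappa_2+\kappa_3+\kappa_4$ satisfies (1), where $Pu$ is the restriction of $\zeta\alpha$ to the circle $r=R+2b$, pulled back to the shell.

For the estimates, let $m(w)=\sup_{0<r\leq R+2b}e^{r-R}|u(r,w)|$. On the shell, $|\kappa_1u|\leq Ce^R\,|\mathcal E|*m$. By Lemma \ref{lem:algebra}, the forms $\kappa_2u$, $\kappa_3u$, $\Pi u$ and $Pu$ are bounded by $C\Av m$; for $\kappa_3$ and $P$ this uses that the norm of an element of $\z$ decreases towards the core. The inequality $|\sigma Y|_r\leq C|Y|_{r'}$ gives
$$|\kappa_4u|\leq C\int_0^re^{r'-R}\Av|u|\,dr'\leq Ce^R\Av m.$$
So all of these forms are bounded by $Ce^R\mu*m$, where $\mu$ is a fixed measure on the cylinder with $\int e^{\delta|z|}d\mu<\infty$.

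Let $m^\sharp(w)$ be the supremum of $m$ within distance $Ce^{-R}$ of $w$. If $u'$ is one of the forms above, then $u'^\sharp\leq Ce^R\mu*m^\sharp$. Moreover $u'^\sharp$ is supported within distance $b$ of the shell, where the volume form is at most $Ce^{2R}dr\,d\theta\,dz$. On the other hand,
$$e^{2R}m^\sharp(w)^2\leq C\int_0^{R+3b}\Big(\sup_{B((r,w),C)}|u|\Big)^2\sinh r\cosh r\,dr.$$
Since $\delta R\leq C$, the weight $e^{-\delta\dist(x,\cdot)}$ is comparable on the tube to its value at $\gamma_i(z)$, and the logarithm of the latter is $\delta$-Lipschitz in $z$. Young's inequality, summed over the disjoint tubes, gives $\|u'\|_x\leq Ce^R\|u\|_x$. This proves (2).

For (3), note that $\kappa_1F$, $\kappa_2F$ and $\kappa_4F$ vanish on the collars. Define $B\,dz=Pu+\kappa_3F$. Then $\partial_rB\,dr\wedge dz$ is the first summand of $\Pi F$, which vanishes on the collars, and the estimate has just been proved.
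\end{proof}

\begin{definition}
A $1$-form on $M^\circ$ is \emph{admissible} if on the $i$-th collar it has the form $B(z)dz$ with $B(z)\in\z_{p_i}$, for every $i$. A $2$-form on $M^\circ$ is \emph{admissible} if it vanishes on the collars.
\end{definition}

\begin{lemma}\label{lem:linear}
Suppose that $e^{-R}|p_i|_R\leq\epsilon\leq c$ for all $i$. For every admissible $2$-form $F$ there is an admissible $1$-form $u$ with
$$\|u\|\leq Ce^R\|F\|,\qquad\|F-du\|\leq Ce^R\big(\|dF\|+\epsilon\|F\|\big).$$
\end{lemma}
\begin{proof}
Extend $F$ by zero to $M$, and let $u_0=GF$ and $h=G\,dF$. Then $du_0=F-h$ and $dh=dF$. Let $\chi(r)$ be a cutoff function, equal to $1$ on the collars and to $0$ for $r\geq R+2b$, with $|\chi'|\leq C$. On $M^\circ$, put $u_1=u_0-d(\chi\kappa u_0)+\chi\kappa h$. By Lemma \ref{lem:homotopy}(1),
\begin{align*}
u_1&=(1-\chi)u_0-(\kappa u_0)\,d\chi+\chi(Pu_0+\kappa F),\\
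F-du_1&=(1-\chi)h-d\chi\wedge\kappa h+\chi\kappa\,dF.
\end{align*}
Lemmas \ref{lem:green} and \ref{lem:homotopy} give $\|u_1\|\leq Ce^R\|F\|$ and $\|F-du_1\|\leq Ce^R\|dF\|$. On the collars $u_1=B\,dz$, with $B$ as in Lemma \ref{lem:homotopy}(3).

It remains to move $B$ from $\z$ to $\z_{p_i}$. On the $i$-th shell, add to $u_1$ the form $\chi(L_{p_i}-1)B\,dz$; the result $u$ is admissible. Since $[H,(L_{p_i}-1)B]=-[p_i,L_{p_i}B]$, the differential of the added form is
$$d\chi\wedge(L_{p_i}-1)B\,dz+\chi(L_{p_i}-1)\partial_rB\,dr\wedge dz-\chi[p_i,L_{p_i}B]\,dw\wedge dz.$$
By Lemmas \ref{lem:centralizer} and \ref{lem:homotopy}(3), both the added form and its differential have norm at most $Ce^R\epsilon\|F\|$.
\end{proof}

The \emph{spread} of an invertible matrix is the logarithm of the ratio between the largest and the smallest modulus of its eigenvalues.

\begin{theorem}\label{thm:gluing}
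There is $\tau>0$, depending only on $b$ and $\delta$, with the following property. Suppose that a defect datum satisfies
$$|p_i|_R\leq\tau\ \text{ for all }i,\qquad\|F_0\|\leq\tau^2e^{-2R}.$$
Let $\ell_i$ be the length of $\gamma_i$, and let $w_i$ be the difference between the largest and the smallest eigenvalue of $H+p_i$. Then there is a rigid representation $\rho\colon\pi_1(M)\to\SL_N(\C)$ such that the spread of $\rho(\gamma_i)$ differs from $\ell_iw_i$ by less than $\ell_i/2$, for every $i$.
\end{theorem}
\begin{proof}
Let $\epsilon=\tau e^{-R}$, so that $\sup|a_0|\leq C\epsilon$ and $\|F_0\|\leq\epsilon^2$. The constants below do not depend on $\tau$, which we take small enough.

\emph{Step 1: a flat connection on $M^\circ$.} We construct admissible $1$-forms $u_1,u_2,\dots$ with $\|u_{n+1}\|\leq Ce^R\|F_n\|$ and $\|F_n\|\leq2^{-n}\epsilon^2$, where
$$a_n=a_0+u_1+\dots+u_n,\qquad F_n=da_n+a_n\wedge a_n.$$
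Suppose that $u_1,\dots,u_n$ have been constructed. By \eqref{eq:product}, $\sup|a_n-a_0|\leq C\tau\epsilon$. On the $i$-th collar $a_n=p_i\,dw+B(z)dz$, where $B(z)$ commutes with $H+p_i$; hence $F_n$ is admissible. The Bianchi identity $dF_n=-[a_n\wedge F_n]$ gives $\|dF_n\|\leq C\epsilon\|F_n\|$. Let $u_{n+1}$ be given by Lemma \ref{lem:linear} applied to $-F_n$. Then
$$F_{n+1}=(F_n+du_{n+1})+[a_n\wedge u_{n+1}]+u_{n+1}\wedge u_{n+1},$$
and therefore
$$\|F_{n+1}\|\leq Ce^R\epsilon\|F_n\|+Ce^{2R}\|F_n\|^2\leq C\tau\|F_n\|\leq\tfrac12\|F_n\|.$$

The forms $a_n$ converge uniformly to a form $a$ with $da+a\wedge a=0$ and $\sup|a|\leq C\epsilon$. A continuous connection with zero curvature has local parallel frames of class $C^1$: after mollifying it, the curvature tends to zero uniformly, and the radially parallel frames converge in $C^1$. So $d_a=d+a$ defines a representation of $\pi_1(M^\circ)$ in $\SL_N(\C)$.

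\emph{Step 2: the holonomy around the tubes.} In our frame, the connection form on the $i$-th collar is $(H+p_i)dw+B(z)dz$, with $B(z)\in\z_{p_i}$ and $|B(z)|_R\leq C\tau$. The holonomy of the meridian is
$$e^{2\pi ij}\exp\big(-2\pi i(H+p_i)\big)=1,$$
so the representation descends to a representation $\rho$ of $\pi_1(M)$. The holonomy along $\gamma_i$ is
$$\pm\exp\Big(-\mathcal L_i(H+p_i)-\int_0^{\ell_i}B(z)dz\Big).$$
The matrices $B(z)$ are diagonal in an eigenbasis of $H+p_i$, and their eigenvalues have modulus at most $C\tau$. This proves the claim about the spread. It also shows that this holonomy has distinct eigenvalues, and the same eigenlines as $H+p_i$.

\emph{Step 3: $\rho$ is irreducible.} Suppose that $E|_{M^\circ}$ has a $d_a$-parallel subbundle of rank $n$, with $0<n<N$. Let $\varpi$ be the orthogonal projector onto it, and consider the real $1$-form $\omega=\tr(\varpi\Phi)$. Put $\psi_k=(1-\varpi)J_k\varpi$. As the subbundle is parallel,
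$$(1-\varpi)(\nabla_k\varpi)\varpi=-\psi_k-(1-\varpi)a(X_k)\varpi.$$
The matrix $\nabla_k\varpi$ is Hermitian and off-diagonal with respect to $\varpi$, so
$$\operatorname{div}\omega=\sum_k\tr\big((\nabla_k\varpi)J_k\big)\leq-\sum_k|\psi_k|^2+|a|^2.$$
Since $\sum_k(\ad J_k)^2\geq2$ on $\g$,
$$\sum_k|\psi_k|^2=\frac12\sum_k|[J_k,\varpi]|^2\geq\Big|\varpi-\frac nN\Big|^2=\frac{n(N-n)}N\geq\frac12.$$
Thus $\operatorname{div}\omega\leq-\frac14$. The outward normal of $M^\circ$ is $-\partial_r$, so the divergence theorem gives
\begin{equation}\label{eq:flux}
\int_{\partial M^\circ}\omega(\partial_r)\geq\tfrac14\vol(M^\circ).
\end{equation}

On the $i$-th boundary torus, pass to a unitary frame by conjugating with $e^{-RJ_1}$. Then $\omega(\partial_r)=\tr(\varpi J_1)$, and $H$ becomes
$$H_R=\tfrac12(e^{-R}J_++e^RJ_-),\qquad\text{with}\quad[H_R,H_R^*]=-\sinh(2R)J_1.$$
By Step 2 the subbundle is invariant under $H+p_i$, so $|(1-\varpi)H_R\varpi|\leq|p_i|_R\leq\tau$. Therefore
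$$\sinh(2R)\tr(\varpi J_1)=|(1-\varpi)H_R\varpi|^2-|\varpi H_R(1-\varpi)|^2\leq\tau^2.$$
The area of $\partial M^\circ$ is at most $\vol(M^\circ)/b$, because the collars lie in $M^\circ$. For small $\tau$ this contradicts \eqref{eq:flux}.

\emph{Step 4: $H^1(M;\Ad\rho)=0$.} By Poincar\'e duality it suffices to show that $H^2(M;\Ad\rho)=0$. This group is computed by continuous forms with continuous differential. A solid torus has no cohomology in degree $2$, so every class is represented by a form vanishing for $r\leq R+b$, that is, by an admissible $2$-form $F$ with $d_aF=0$.

For such a form $\|dF\|\leq C\epsilon\|F\|$. Lemma \ref{lem:linear} gives an admissible $u$ with $\|u\|\leq Ce^R\|F\|$ and
$$\|F-d_au\|\leq C\tau\|F\|\leq\tfrac12\|F\|.$$
The form $F-d_au$ is again admissible and $d_a$-closed. Iterating and summing, we obtain an admissible $u$ with $F=d_au$ on $M^\circ$. The elements of $\z_{p_i}$ are $d_a$-parallel sections over the $i$-th collar, so they extend to parallel sections of $\Ad\rho$ over the solid torus. Hence $u=B(z)dz$ extends to a closed form on each solid torus, and $F$ is exact on $M$.
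\end{proof}

\section{Proof of the volume bound}

To apply Theorem \ref{thm:gluing} we need many closed geodesics that stay away from themselves, from each other, and from the very thin part of $M$. In this section $\sys(M)\geq\varepsilon$, with $\varepsilon<1$, and $V=\vol(M)$. We fix
$$\lambda=\eta/40,\qquad\delta=1-\eta/4,\qquad b=\lambda\ell_0/100,$$
where $\ell_0$ is defined in (T1) below. The constants $C$ and $c$ now depend only on $\eta$. Constants that also depend on $\varepsilon$ are written $C_\varepsilon$, and ``$V$ large'' means large in terms of $\eta$ and $\varepsilon$. We use three standard facts.

\begin{itemize}
\item[(T1)] There are universal constants $\ell_0\in(0,1)$ and $C_0$ such that a primitive closed geodesic of length $\ell<\ell_0$ has an embedded tube of radius $\max(1,\frac12\log(1/\ell)-C_0)$; see \cite{Mey87}.
\item[(T2)] We have $v(x)\geq c$ outside the Margulis tubes, and $v(x)\geq c\ell$ in a Margulis tube whose core has length $\ell$. Indeed, in the second case a unit ball in $\HH^3$ contains at most $C/\ell$ lifts of $x$.
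\item[(T3)] If an essential loop consists of at most three geodesic arcs, then the corresponding primitive closed geodesic is contained in its $\Delta$-neighborhood, where $\Delta=C+\log(1/\varepsilon)\geq1$. Indeed, the projection of the lifted loop to the axis covers a fundamental segment, of length at least $\varepsilon$, while a geodesic arc that stays at distance $t$ from the axis has a projection of length at most $Ce^{-t}$.
\end{itemize}

\begin{definition}
Let $\gamma$ be a primitive closed geodesic of length $\ell$, parametrized by arc length, and let $\ell_*=\min(\ell,1)$. We say that $\gamma$ is \emph{good} if:
\begin{enumerate}
\item[(a)] $\dist(\gamma(t),\gamma(t'))\geq\lambda|t-t'|$ whenever $|t-t'|\leq\ell/2$;
\item[(b)] no closed geodesic shorter than $\ell_*/2$ comes within distance $3\Delta$ of $\gamma$.
\end{enumerate}
We also put
$$W_\gamma(x)=\frac1{v(x)}\int_0^\ell e^{-2\delta\dist(x,\gamma(t))}dt.$$
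\end{definition}

\begin{lemma}\label{lem:good}
A good geodesic $\gamma$ has an embedded tube of radius $10b$, and $W_\gamma\leq C_1$ for a constant $C_1$ that depends only on $\eta$.
\end{lemma}
\begin{proof}
If $\ell<\ell_0$, the first claim follows from (T1). Otherwise, suppose that two distinct lifts of $\gamma$ come within distance $\lambda\ell_0/4$. By (a), there is then an essential loop meeting $\gamma$, made of two geodesic arcs, of length less than $\ell_0/2$. By (T3) this contradicts (b).

For the second claim, let $d_0=\dist(x,\gamma)$ be attained at $\gamma(t_0)$. If $d_0\geq2\Delta$, then $v(x)\geq c\varepsilon\geq ce^{-d_0/2}$. If $d_0<2\Delta$ and $x$ lies in a Margulis tube, then the core of this tube comes within $3\Delta$ of $\gamma$, so it has length at least $\ell_*/2$. In all cases (T2) gives $v(x)\geq c\ell_*e^{-d_0/2}$. By (a), for $|t-t_0|\leq\ell/2$,
$$2\delta\dist(x,\gamma(t))\geq\dist(x,\gamma(t))\geq\frac{d_0}2+\frac{\lambda|t-t_0|}4.$$
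So the integral in $W_\gamma(x)$ is at most $e^{-d_0/2}\min(\ell,8/\lambda)$.
\end{proof}

\begin{lemma}\label{lem:shorten}
Let $V$ be large. Given an essential loop of length at most $3\log V$, made of at most three geodesic arcs, there is a good geodesic of length at most $3\log V$ contained in its $(8\lambda\log V-1)$-neighborhood.
\end{lemma}
\begin{proof}
Start with the closed geodesic $\gamma$ given by (T3), and let $\ell$ be its length. If (a) fails, an arc of $\gamma$ and a shortcut form an essential loop of length at most $(1+\lambda)\ell/2\leq0.6\,\ell$. By (T3), we can replace $\gamma$ with a closed geodesic of length at most $0.6\,\ell$ lying within $\lambda\ell+\Delta$ of it. If (b) fails, we can replace $\gamma$ with a closed geodesic of length at most $\ell/2$ lying within $3\Delta+1$ of it.

Lengths are at least $\varepsilon$, so we reach a good geodesic after at most $C_\varepsilon\log\log V$ steps. The total displacement is at most $2.5\lambda\cdot3\log V+C_\varepsilon\log\log V$.
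\end{proof}

\begin{lemma}\label{lem:many}
If $V$ is large, there are at least $V^{1-17\lambda}$ good geodesics at pairwise distance at least $2$.
\end{lemma}
\begin{proof}
Take a maximal family of good geodesics of length at most $3\log V$ and at pairwise distance at least $2$. Suppose that it has fewer than $V^{1-17\lambda}$ members, and let $\Omega$ be the $(8\lambda\log V+2)$-neighborhood of their union. The $1$-neighborhood of $\Omega$ has volume at most $CV^{1-\lambda}\log V$.

The geodesic flow preserves the Liouville measure. Hence the proportion of unit vectors whose geodesic segment of length $\log V$ meets $\Omega$ is at most $CV^{-\lambda}\log^2V<\frac12$. So there is a point $x$ at which at least half of the directions give segments that avoid $\Omega$. Lift these segments to $\HH^3$, starting at a common lift of $x$. Their endpoints cover half of a sphere of radius $\log V$, so we can choose $cV^2$ of them at pairwise distance more than $1$.

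On the other hand, $M$ is covered by $C_\varepsilon V$ balls of radius $\frac12$. Two of the chosen endpoints therefore project to points at distance at most $1$. Joining them gives an essential loop made of three arcs, of length at most $2\log V+1$. By Lemma \ref{lem:shorten} there is a good geodesic, of length at most $3\log V$, within $8\lambda\log V$ of the two segments. It is at distance at least $2$ from all members of the family, which contradicts maximality.
\end{proof}

\begin{lemma}\label{lem:sparse}
If $V$ is large, there is a family $\F$ of at least $2V^{1-\eta}$ good geodesics, at pairwise distance at least $2$, such that $\sum_{\gamma\in\F}W_\gamma(x)\leq C$ for all $x\in M$.
\end{lemma}
\begin{proof}
Let $\F_0$ be the family given by Lemma \ref{lem:many}. Its tubes of radius $10b$ are embedded and disjoint, and a ball of radius $t$ in $M$ has volume at most $\min(V,Ce^{2t})$. Hence
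$$\sum_{\gamma\in\F_0}W_\gamma(x)\leq C_\varepsilon\int_Me^{-2\delta\dist(x,y)}dy\leq C_\varepsilon V^{1-\delta}.$$
Form $\F$ by keeping each member of $\F_0$ independently with probability $V^{-2(1-\delta)}$. The expected size of $\F$ is at least $V^{1-17\lambda-\eta/2}=V^{1-0.925\eta}$, so $|\F|\geq2V^{1-\eta}$ with probability tending to $1$.

Fix $x$, and let $Y=C_1^{-1}\sum_{\gamma\in\F}W_\gamma(x)$. By Lemma \ref{lem:good} this is a sum of independent variables with values in $[0,1]$, and its mean is at most $\nu=C_\varepsilon V^{-(1-\delta)}<1$. By convexity, the expectation of $\nu^{-Y}$ is at most $e$. So the probability that $Y\geq2/(1-\delta)$ is at most $e\,\nu^{2/(1-\delta)}\leq C_\varepsilon V^{-2}$. With probability tending to $1$, we therefore have $Y<2/(1-\delta)$ at all points of a $1$-net of $M$ with $C_\varepsilon V$ elements. This suffices, because $W_\gamma(x)$ changes by a factor at most $C$ when $x$ moves by at most $1$.
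\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Take $R=2b$ and $R'=4b$, let $\F$ be given by Lemma \ref{lem:sparse}, and let $p$ be given by Lemma \ref{lem:model}. Each subset $\F'\subseteq\F$ determines a defect datum on the geodesics $\gamma_i$ of $\F$: we put $p_i=p$ if $\gamma_i\in\F'$, and $p_i=0$ otherwise.

We have $|p_i|_R\leq CN^{-1/4}$. The function $F_0^\sharp$ is bounded by $CN^{-1/4}$ and supported in the tubes of radius $6b$, so
$$\|F_0\|^2\leq CN^{-1/2}\sup_x\sum_{\gamma\in\F}W_\gamma(x)\leq CN^{-1/2}.$$
These constants, like $\tau$ and $R$, depend only on $\eta$. So there is $N_0(\eta)$ such that Theorem \ref{thm:gluing} applies whenever $N\geq N_0(\eta)$, and it gives a rigid representation $\rho_{\F'}$.

The spread of $\rho_{\F'}(\gamma_i)$, divided by $\ell_i$, is within $\frac12$ of $2j+2$ if $\gamma_i\in\F'$, and within $\frac12$ of $2j$ otherwise. The conjugacy class of $\rho_{\F'}$ thus determines $\F'$. Therefore $n_N(M)\geq2^{|\F|}\geq\exp(V^{1-\eta})$, and Lemma \ref{lem:skein} completes the proof.
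\end{proof}

\section{The case of manifolds with a short geodesic}

When the systole is small, a single geodesic can carry many different defects, and $N$ does not need to be large. For $N=2$ these defects correspond to cone angles that are odd multiples of $2\pi$, and a better exponent could be extracted from \cite{HK08}. What we need in addition is that the representations are rigid in $\SL_N(\C)$.

\begin{proof}[Proof of Theorem \ref{thm:systole}]
Take $b=\frac1{10}$ and $\delta=0$, and allow the constants to depend on $N$. Theorem \ref{thm:gluing} applied to the empty datum gives $n_N(M)\geq1$, so we may assume that $\ell=\sys(M)$ is small. Let $\gamma$ be a shortest closed geodesic. By (T1) we can choose $R'$ with $e^{R'}=c\ell^{-1/2}$ such that the tube of radius $R'+4b$ around $\gamma$ is embedded. By (T2), $v(x)\geq c\ell$ for all $x$.

For an odd integer $\alpha\geq1$, let $p=\frac12(\alpha^2-1)J_+$. Then
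$$H+p=\tfrac12(\alpha^2J_++J_-)=\alpha^{J_1}(\alpha H)\alpha^{-J_1},$$
so the eigenvalues of $H+p$ are distinct and lie in $j+\Z$. We have $|p|_r\leq C\alpha^2e^{-r}$. Hence we can choose $R\geq2b$, with $e^R=C\alpha^2$, such that $|p|_R\leq\tau$.

The form $F_0$ is bounded by $C\alpha^2e^{-2R'}$, and the support of $F_0^\sharp$ has volume at most $C\ell e^{2R'}$. Therefore
$$\|F_0\|^2\leq C\ell^{-1}\cdot\alpha^4e^{-4R'}\cdot\ell e^{2R'}\leq C\alpha^4\ell.$$
The conditions $R+2b\leq R'$ and $\|F_0\|\leq\tau^2e^{-2R}$ both hold when $\alpha\leq c\ell^{-1/12}$. For each such odd $\alpha$, Theorem \ref{thm:gluing} gives a rigid representation in which the spread of $\gamma$ is within $\ell/2$ of $(N-1)\alpha\ell$. These representations are pairwise non-conjugate, so $n_N(M)\geq c\ell^{-1/12}$. We conclude by Lemma \ref{lem:skein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
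Let $N_0=N_0(\frac12)$ be given by Theorem \ref{thm:volume}. Fix $N\geq N_0$ and $n$, and suppose that $\dim S_N(M)\leq n$. By Theorem \ref{thm:systole}, $\sys(M)\geq\varepsilon$ with $\varepsilon=(c_N/n)^{12}$. Theorem \ref{thm:volume}, applied with this $\varepsilon$, gives $\vol(M)\leq\max(V_0,\log^2n)$. There are only finitely many closed hyperbolic $3$-manifolds with systole at least $\varepsilon$ and bounded volume \cite[Chapter 5]{Thu}.
\end{proof}

\begin{thebibliography}{CGGR12}

\bibitem[Bel26]{Bel26} G. Belletti, \emph{Dimension bounds on skein modules}, arXiv:2611.40393.

\bibitem[BD25]{BD25} G. Belletti and R. Detcherry, \emph{An effective proof of finiteness for Kauffman bracket skein modules}, preprint, 2025.

\bibitem[CGGR12]{CGGR12} A. Castro, R. Gopakumar, M. Gutperle and J. Raeymaekers, \emph{Conical defects in higher spin theories}, J. High Energy Phys. (2012), arXiv:1111.3381.

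\bibitem[Det26]{Det26} R. Detcherry, \emph{Lower bounds for the dimension of Kauffman bracket skein modules by reduction modulo primes}, arXiv:2612.22281.

\bibitem[DKS25]{DKS25} R. Detcherry, E. Kalfagianni and A. Sikora, \emph{Kauffman bracket skein modules of small $3$-manifolds}, Adv. Math. (2025).

\bibitem[DS85]{DS85} V. Drinfeld and V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. 30 (1985).

\bibitem[Ghy95]{Ghy95} \'E. Ghys, \emph{D\'eformations des structures complexes sur les espaces homog\`enes de $\SL(2,\C)$}, J. Reine Angew. Math. 468 (1995).

\bibitem[GJS23]{GJS23} S. Gunningham, D. Jordan and P. Safronov, \emph{The finiteness conjecture for skein modules}, Invent. Math. 232 (2023).

\bibitem[GS26]{GS26} S. Gunningham and P. Safronov, \emph{Skein modules via perverse sheaves}, arXiv:2612.40928.

\bibitem[HJ22]{HJ22} U. Hamenst\"adt and F. J\"ackel, \emph{Stability of Einstein metrics and effective hyperbolization in large Hempel distance}, preprint, 2022.

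\bibitem[HK08]{HK08} C. Hodgson and S. Kerckhoff, \emph{The shape of hyperbolic Dehn surgery space}, Geom. Topol. 12 (2008).

\bibitem[JR25]{JR25} D. Jordan and I. Romaidis, \emph{Finiteness and holonomicity of skein modules}, preprint, 2025.

\bibitem[Kos63]{Kos63} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem[MM63]{MM63} Y. Matsushima and S. Murakami, \emph{On vector bundle valued harmonic forms and automorphic forms on symmetric Riemannian manifolds}, Ann. of Math. 78 (1963).

\bibitem[MP12]{MP12} P. Menal-Ferrer and J. Porti, \emph{Twisted cohomology for hyperbolic three manifolds}, Osaka J. Math. 49 (2012), arXiv:1001.2242.

\bibitem[Mey87]{Mey87} R. Meyerhoff, \emph{A lower bound for the volume of hyperbolic $3$-manifolds}, Canad. J. Math. 39 (1987).

\bibitem[Thu]{Thu} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes.

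\end{thebibliography}

\end{document}
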